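# Global Sobolev estimates for nondivergence operators on Hörmander vector fields with partially measurable coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biagi and Bramanti proved global $W^{2,p}_X$ estimates for $\sum a_{ij}X_iX_j$ when the $X_i$ are homogeneous Hörmander vector fields and $a_{ij}\in VMO$. We show that the coefficients need no regularity in one horizontal direction, which may vary with the point and the scale. We also allow a drift, measurable dependence on time and Muckenhoupt weights, replace homogeneity by nilpotency, and prove unique solvability. An example on the Grushin plane shows that the rough variable cannot be replaced by one of higher weight.

## 1. Introduction and results

Fix $\nu\in(0,1]$, and let $S_\nu$ be the set of symmetric $m\times m$ matrices with eigenvalues in $[\nu,\nu^{-1}]$. We write $\langle F\rangle_B$ for the average of $F$ over $B$.

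### 1.1 Previous results

Let $X_1,\dots,X_m$ be smooth vector fields on $\mathbb R^n$ that satisfy Hörmander's condition and are $1$-homogeneous for dilations with exponents $1=\sigma_1\le\dots\le\sigma_n$. Let $L=\sum a_{ij}X_iX_j$, with $A=(a_{ij}):\mathbb R^n\to S_\nu$. Biagi and Bramanti [BB1] proved
$$\|u\|_{W^{2,p}_X(\mathbb R^n)}\le C(\|Lu\|_p+\|u\|_p),\qquad 1<p<\infty,\tag{1.1}$$
when $A$ is $VMO$ for the Carnot–Carathéodory (CC) distance. To my knowledge this is still the best global Sobolev estimate for this class. Its Schauder analogue is due to Faini [F]. Local $VMO$ estimates for general Hörmander fields are in [BrB] and, with drift, in [BZ].

Sharp estimates with coefficients merely measurable in some variables are known in two settings.

* For uniformly elliptic and parabolic operators, one can allow measurability in time and in one space direction. This is due to Krylov, Kim and Dong; see [KK, K1] and the survey [D].
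* For Kolmogorov–Fokker–Planck operators, one can allow measurability in time [DY, BB2].

For general Hörmander fields [K2] and on Carnot groups [Br], time-measurable coefficients have been treated in $L^2$, with a loss of derivatives.

### 1.2 The improvement

**Theorem A.** *Let $X_1,\dots,X_m$ be as above, let $1<p<\infty$, and let $w$ be an $A_p$ weight for the CC balls. There is $\varepsilon_0>0$, depending only on the fields, $\nu$, $p$ and the $A_p$ constant of $w$, with the following property.*

*Suppose there is $R>0$ such that, for each CC ball $B$ of radius at most $R$, some $1$-homogeneous linear form $\ell_B$ and some Borel map $A_B:\mathbb R\to S_\nu$ satisfy*
$$\langle|A-A_B\circ\ell_B|\rangle_B\le\varepsilon_0 .$$
*Then (1.1) holds with $L^p(w)$ norms. Moreover $\lambda-L:W^{2,p}_X(w)\to L^p(w)$ is an isomorphism for all large $\lambda$.*

Taking $A_B$ constant and $w=1$ recovers (1.1). Taking $\ell_B=x_1$ shows that **every measurable matrix $A(x_1)$ with values in $S_\nu$ is allowed**, for every such system of fields.

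### 1.3 The general theorem

Let $M$ be a connected manifold with a smooth positive measure $dx$. Give $X_0$ weight $2$ and $X_1,\dots,X_m$ weight $1$. We assume:

**(N)** The smooth real fields $X_0,\dots,X_m$ are complete, are divergence free, and satisfy Hörmander's condition. For some integer $\kappa\ge2$, all their iterated brackets of total weight greater than $\kappa$ vanish.

The case $X_0=0$ is allowed. For a Borel map $A:M\to S_\nu$ put
$$L=\sum_{i,j=1}^m a_{ij}X_iX_j-X_0,\qquad \nabla u=(X_iu)_{i\ge1},\qquad \nabla^2u=\big((X_iX_ju)_{i,j\ge1},\,X_0u\big).$$
The space $W^{2,p}_w$ consists of those $u$ with $u,\nabla u,\nabla^2u\in L^p_w=L^p(w\,dx)$, the derivatives being distributional.

Let $\mathfrak g$ be the free Lie algebra on $Y_0,\dots,Y_m$ modulo the brackets of weight greater than $\kappa$. Let $G$ be its simply connected group, with dilations $\delta_r$ and homogeneous dimension $Q$. We regard elements of $\mathfrak g$ as left-invariant fields. By Palais' integrability theorem, $G$ acts on $M$ on the right, preserving $dx$. The orbit maps $g\mapsto xg$ are surjective submersions that carry $Y_j$ to $X_j$.

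Assign the cost $|\tau|^{1/2}$ to $\exp(\tau Y_0)$ and the cost $|b|$ to $\exp(\sum_{j\ge1}b_jY_j)$. Let $|g|$ be the infimum of the total cost over all factorizations of $g$ into such elements. This is a subadditive homogeneous norm. We put
$$d(g,h)=|g^{-1}h|,\qquad B_r=\{|g|<r\},\qquad B(x,r)=xB_r\subset M .$$
The Muckenhoupt constant is $[w]_p=\sup\langle w\rangle_B\langle w^{-1/(p-1)}\rangle_B^{p-1}$, taken over the balls $B=B(x,r)$.

Let $t(g)\in\mathbb R$ and $\xi(g)\in\mathbb R^m$ be the coefficients of $Y_0$ and of $Y_1,\dots,Y_m$ in $\log g$. Both maps are homomorphisms.

**Definition.** A *laminate* is a function $\bar A(g)=A^\circ(t(g),e\cdot\xi(g))$ on $G$, where

* $e\in\mathbb R^m$ is a unit vector and $A^\circ:\mathbb R^2\to S_\nu$ is Borel;
* the scalar $e\cdot A^\circ(t,s)e$ depends only on $t$ or only on $s$.

We set
$$\operatorname{osc}_RA=\sup_{x\in M,\ r\le R}\ \inf_{\bar A\text{ laminate}}\ \frac1{|B_r|}\int_{B_r}|A(xg)-\bar A(g)|\,dg .$$

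**Theorem B.** *Assume (N), and let $1<p<\infty$ and $[w]_p\le\Lambda$. There are $\varepsilon_0,C>0$, depending only on $m,\kappa,\nu,p,\Lambda$, such that the following holds. If $\operatorname{osc}_RA\le\varepsilon_0$ and $\lambda\ge CR^{-2}$, then $\lambda-L:W^{2,p}_w\to L^p_w$ is bijective, and*
$$\lambda\|u\|_{L^p_w}+\sqrt\lambda\,\|\nabla u\|_{L^p_w}+\|\nabla^2u\|_{L^p_w}\le C\|(\lambda-L)u\|_{L^p_w}.\tag{1.2}$$

If the smallness condition holds for all $R$, then (1.2) holds for all $\lambda>0$, and hence also for $\lambda=0$.

**Corollary C.** *Theorem B applies, for all $p\in(1,\infty)$ and all $w\in A_p$, in the following cases.*

1. *$L=\sum a_{ij}(t,x)X_iX_j-\partial_t$ on $\mathbb R\times\mathbb R^n$, with homogeneous Hörmander fields, where $A$ is measurable in $t$ and $VMO$ in $x$ uniformly in $t$.*
2. *$L=\sum a_{ij}(t,v_1)\partial_{v_i}\partial_{v_j}-\partial_t-v\cdot\nabla_y$, where the $a_{ij}$ are measurable and $a_{11}$ depends on only one of $t,v_1$.*
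3. *The fields satisfy (N) and $A=A^+1_\Omega+A^-1_{M\setminus\Omega}$. Here $A^\pm:M\to S_\nu$ are $VMO$, and $\Omega$ is a $C^1$ domain with compact boundary, at each point of which some $X_j$ with $j\ge1$ is transversal.*

### 1.4 Sharpness

The estimate fails for $p\ne2$ if one allows two rough directions of weight one, already in the Euclidean plane [DK]. It also fails for $u_t-a(t,s)u_{ss}$ with general measurable $a$, for every $p\ne2$ [DL]. So the condition on $e\cdot A^\circ e$ cannot be dropped. The following obstruction is specific to the subelliptic setting.

**Proposition D.** *Let $X_1=\partial_1$ and $X_2=x_1\partial_2$ on $\mathbb R^2$. For every $p>2$ there is a uniformly positive matrix $A$, depending only on $\operatorname{sgn}x_2$, for which (1.1) fails.*

### 1.5 Method

The main step is the estimate for a laminate on $G$ (Sections 3 and 4). Its fundamental solution is neither explicit nor homogeneous, but it is invariant under a normal subgroup. This invariance turns cancellation of the differentiated kernel in one variable into cancellation in both. Section 5 perturbs the estimate, and Section 6 transfers it to $M$.

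We use Hörmander's hypoellipticity theorem [H], one result from [KK] stated below, and standard real analysis on spaces of homogeneous type.

## 2. Lifting

**Lemma 1.** *For every Borel function $F\ge0$ on $M$,*
$$\frac1{|B_r|}\int_{B_r}F(xg)\,dg\le2^Q\langle F\rangle_{B(x,r)}.$$

*Proof.* We may assume that $F=0$ outside $B(x,r)$. If $y=xh$ with $h\in B_r$, then $h^{-1}B_r\subset B_{2r}$, so
$$\int_{B_r}F(xg)\,dg\le\int_{B_{2r}}F(yg)\,dg .$$
Integrate over $y\in B(x,r)$. Since the action preserves the measure, the integral of the right side is at most $|B_{2r}|\int_MF$. ∎

Put $w_x(g)=w(xg)$ and $A_x(g)=A(xg)$. Regarding $G$ itself as an instance of (N), we get
$$[w_x]_p\le2^{Qp}[w]_p,\qquad \operatorname{osc}_RA_x\le\operatorname{osc}_RA.\tag{2.1}$$

**Theorem B implies Theorem A.** The coefficient of $\partial_k$ in a $1$-homogeneous field is a polynomial in the variables of weight less than $\sigma_k$. So the fields are complete and divergence free. Brackets of weight greater than $\sigma_n$ vanish. Thus (N) holds with $X_0=0$.

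Lifting horizontal curves to $G$ shows that $B(x,r)\subset B_{CC}(x,r)\subset B(x,Cr)$. The CC balls are globally doubling [BB1, §2], so we may pass between the two families at the cost of constants.

If $\ell$ is $1$-homogeneous, then $c_j=X_j\ell$ is constant, and $\ell(xg)=\ell(x)+c\cdot\xi(g)$. Hence $g\mapsto A_B(\ell_B(xg))$ is a laminate, and Lemma 1 gives $\operatorname{osc}_RA\le C\varepsilon_0$. Estimate (1.1) follows from (1.2) with $\lambda$ fixed. ∎

**Proof of Corollary C.** In case 1, the balls are comparable to the cylinders $(t_0-r^2,t_0+r^2)\times B(x,r)$. Compare $A$ with $\langle A(t,\cdot)\rangle_{B(x,r)}$ and apply Lemma 1. This gives $\operatorname{osc}_RA\to0$ as $R\to0$.

In case 2, the element $g$ shifts $(t,v)$ by $(t(g),\xi(g))$, so $\operatorname{osc}_RA=0$.

In case 3, let $\varphi$ be a $C^1$ defining function for $\Omega$. Uniformly for $x$ near $\partial\Omega$, we have $|\nabla\varphi(x)|\ge c>0$ and
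$$\varphi(xg)=\varphi(x)+\nabla\varphi(x)\cdot\xi(g)+o(|g|).$$
So in $B_r$ the set $\{g:xg\in\Omega\}$ agrees with a half-space in $\xi$, up to a set of measure $o(r^Q)$. Use the laminate equal to $\langle A^\pm\rangle_{B(x,r)}$ on the two sides. For balls that miss $\partial\Omega$, use a constant. Lemma 1 again gives $\operatorname{osc}_RA\to0$. ∎

## 3. Interior estimates for laminates

In Sections 3–5 we work on $G$, and $\nabla,\nabla^2$ refer to the fields $Y_j$.

Let $\bar A$ be a laminate with $A^\circ$ smooth, and put $\bar L=\sum\bar a_{ij}Y_iY_j-Y_0$. Smoothness is used only qualitatively: **all constants depend on $\bar A$ only through $\nu$.** The class of laminates is invariant under left translations and dilations.

Orthogonal changes of $Y_1,\dots,Y_m$ induce isometric automorphisms of $G$. So we may take $e=e_1$, and we put $s=\xi_1$. Write $\bar a_{11}=\alpha(t)/\beta(s)$, where $\alpha\equiv1$ or $\beta\equiv1$. Set $b=\beta\bar A$ and $P=-\beta\bar L$.

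The fields $Y_j$ with $j\ge2$, and all brackets, annihilate functions of $(t,s)$. Also $Y_1\alpha=Y_0\beta=0$. For $j\ge2$,
$$b_{1j}(Y_1Y_j+Y_jY_1)u=Y_j(2b_{1j}Y_1u)+b_{1j}[Y_1,Y_j]u .$$
Hence both $P$ and its transpose $P^*$ have the form
$$\mathcal Pu=\pm(\beta Y_0-T)u-\sum_{i,j\ge1}Y_i(c_{ij}Y_ju),\qquad T=\sum_{j\ge2}b_{1j}[Y_1,Y_j].\tag{3.1}$$
Here $c=c(t,s)$ is bounded, has symmetric part $b$, and satisfies $c_{11}=\alpha$. For $\mathcal P=P$ the sign is $+$, and $c_{1j}=0$ for $j\ge2$. Both $P$ and $P^*$ are hypoelliptic by Hörmander's theorem.

The operators $\beta Y_0$ and $T$ are skew-symmetric. So for smooth $v$ and compactly supported Lipschitz $\chi$,
$$\int\chi v\,\mathcal Pv=\int\chi\, b\nabla v\cdot\nabla v+\sum_{i,j}\int v\,c_{ij}Y_i\chi\,Y_jv\mp\frac12\int v^2(\beta Y_0-T)\chi.\tag{3.2}$$

In this section $\|\cdot\|$ is the $L^2(G)$ norm, and $\pi(h)u(g)=u(gh)$. The next lemma adapts Hörmander's treatment of the drift [H].

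**Lemma 2.** *Let $u\in C_c^\infty(G)$ satisfy $\mathcal Pu=F_0+\sum_{i\ge1}Y_iF_i$, and put $K=\|\nabla u\|+\sum_{i\ge0}\|F_i\|$. Then $\|\pi(h)u-u\|\le CK|h|$ for $|h|\le1$.*

*Proof.* Let
$$\omega=\sup_{0<|\tau|\le1}|\tau|^{-1/2}\|\pi(\exp\tau Y_0)u-u\|<\infty .$$
By factorizing $h$ and telescoping, it suffices to prove $\omega\le CK$.

Let $H=\{t=0\}$, with Lie algebra $\mathfrak h$, and fix $\epsilon\in(0,\frac12)$. Consider the automorphism $\Theta$ given by $Y_0\mapsto\epsilon^{-2}Y_0$ and $Y_j\mapsto aY_j$ for $j\ge1$. Every nonzero bracket contains some $Y_j$ with $j\ge1$, so $\Theta|_{\mathfrak h}\to0$ as $a\to0$. By homogeneity, we can choose $a=a(\epsilon)>0$ so that $|\Theta h|\le|h|$ on $H$.

Factorize $\Theta h$ with cost at most $2|h|$ and apply $\Theta^{-1}$. In the resulting factorization of $h$, the $Y_0$-factors cost at most $2\epsilon|h|$ in total, and the others at most $2|h|/a$. Thus, for some $C_\epsilon\ge1$,
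$$\|\pi(h)u-u\|\le\eta|h|\quad(h\in H,\ |h|\le1),\qquad \eta:=2\epsilon\omega+C_\epsilon K .$$
The constants $C$ below do not depend on $\epsilon$.

Take $0\le\phi\in C_c^\infty(H\cap B_1)$ with integral $1$ over $H$. For $0<\rho\le1$ let $\phi_\rho$ be its $L^1$-normalized dilate, and put $v=\int_H\pi(h)u\,\phi_\rho(h)\,dh$. Then $\|v-u\|\le\rho\eta$.

If $Z\in\mathfrak h$ has weight $k$, then $Zv$ is given by the same integral, with a kernel of mean zero and $L^1$ norm $C\rho^{-k}$. Hence $\|Zv\|\le C\rho^{1-k}\eta$. The same bound holds for $v_\tau=\pi(\exp\tau Y_0)v$ when $|\tau|\le\rho^2$, because
$$Zv_\tau=\pi(\exp\tau Y_0)\sum_i\frac{(-\tau)^i}{i!}\big((\operatorname{ad}Y_0)^iZ\big)v .$$
In particular, $\|\nabla v_\tau\|\le C\eta$ and $\|Tv_\tau\|\le C\eta/\rho$.

Put $z=u-v_\tau$ and $E(\tau)=\int\beta z^2$. Skew-symmetry gives
$$E'(\tau)=-2\int\beta z\,Y_0v_\tau=-2\int\beta z\,Y_0u,\qquad \int z\,Tu=\int z\,Tv_\tau .$$
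Substitute $\beta Y_0u$ from (3.1) and integrate the divergence terms by parts. This yields
$$|E'|\le C\|z\|(\eta/\rho+K)+CK\|\nabla z\|\le\rho^{-2}E+C\eta^2 .$$
Since $E(0)\le C\rho^2\eta^2$, Gronwall's inequality gives $E(\tau)\le C\rho^2\eta^2$ for $|\tau|\le\rho^2$. Taking $\rho=|\tau|^{1/2}$, we find
$$\|\pi(\exp\tau Y_0)u-u\|\le\|u-v\|+\|v_\tau-u\|\le C|\tau|^{1/2}\eta .$$
Thus $\omega\le C(2\epsilon\omega+C_\epsilon K)$. Choose $\epsilon$ small. ∎

Call $N$ *admissible* if it is one of the normal subgroups
$$N_0=\{t=s=0\},\qquad\{t=0\},\qquad\{s=0\},$$
and $\beta$ and $\bar A$ are invariant under left translation by $N$. The subgroup $N_0$ is always admissible. Let $\mathfrak n$ be the Lie algebra of $N$. For $Z\in\mathfrak n$, the corresponding right-invariant field $\tilde Z$ commutes with $\mathcal P$.

The next proof follows the finite-difference method used in [Br].

**Lemma 3.** *Let $N$ be admissible and $Z_1,\dots,Z_k\in\mathfrak n$. Suppose $\mathcal Pv=0$ in an open set $\Omega$, and let $\Omega'\Subset\Omega$. Then $V=\tilde Z_1\cdots\tilde Z_kv$ satisfies*
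$$\|V\|_{L^2(\Omega')}+\|\nabla V\|_{L^2(\Omega')}\le C\|v\|_{L^2(\Omega)} .$$

*Proof.* For $\zeta\in C_c^\infty(\Omega)$, identity (3.2) with $\chi=\zeta^2$ gives $\|\zeta\nabla v\|\le C\|v\|_{L^2(\Omega)}$. Since $\tilde Zv$ is again a solution, it suffices by induction to bound $\|\tilde Zv\|_{L^2(\Omega')}$.

The function $u=\zeta v$ satisfies
$$\mathcal Pu=\pm v(\beta Y_0-T)\zeta-\sum c_{ij}Y_i\zeta\,Y_jv-\sum Y_i(c_{ij}vY_j\zeta).$$
So Lemma 2 applies with $K\le C\|v\|_{L^2(\Omega)}$.

Mollify as in that proof, now over all of $G$. The result $u_\rho$ is supported in a fixed compact set, and satisfies $\|u-u_\rho\|\le C\rho K$. Its first derivatives along a basis of $\mathfrak g$ have norm at most $C\rho^{1-\kappa}K$, and therefore so does $\tilde Zu_\rho$.

Let $\Delta_\tau u(g)=u(\exp(\tau Z)g)-u(g)$. Choosing $\rho=|\tau|^{1/\kappa}$ gives
$$\|\Delta_\tau u\|\le C(\rho+|\tau|\rho^{1-\kappa})K\le C|\tau|^{1/\kappa}\|v\|_{L^2(\Omega)} .$$
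For small $\tau$, the function $\Delta_\tau v$ is a solution on a slightly smaller domain. Iterating on nested domains, we obtain
$$\|\Delta_\tau^{\kappa+1}v\|_{L^2(\Omega'')}\le C|\tau|^{1+1/\kappa}\|v\|_{L^2(\Omega)},\qquad\Omega'\Subset\Omega''\Subset\Omega .$$
Now apply Marchaud's inequality, in the form of the embedding $B^{1+1/\kappa}_{\infty,\infty}\subset C^1$ on an interval, to the $L^2(\Omega')$-valued function $\sigma\mapsto v(\exp(\sigma Z)\,\cdot)$. Its derivative at $0$ is $\tilde Zv$. ∎

For the two rough variables we use the one-dimensional case of [KK, Theorems 2.2 and 2.5]:

> Let $\nu\le a(y)\le\nu^{-1}$ be measurable, $2\le q<\infty$, and $f\in L^q((0,T_0)\times\mathbb R)$. The problem $W_t-a(y)W_{yy}=f$, $W(0,\cdot)=0$, has a unique solution in $W_q^{1,2}$. Its norm is at most $C(\nu,q,T_0)\|f\|_q$.

**Lemma 4.** *Let $u,f,F$ be smooth and supported in a fixed bounded rectangle of $\mathbb R^2$. Suppose $\pm\beta(s)u_t-\alpha(t)u_{ss}=f+F_s$. Then:*

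* (a) $\|u\|_4\le C(\|f\|_2+\|F\|_2)$;
* (b) $\|u_s\|_4\le C(\|f\|_2+\|F\|_4)$;
* (c) $\|u\|_{C^{1/8}}\le C(\|f\|_4+\|F\|_4)$;
* (d) $\|u_s\|_{C^{1/8}}\le C\|f\|_4$ *if $F=0$.*

*Proof.* A bi-Lipschitz change of time reduces the lemma to the sign $+$ and $\alpha=1$. Put $y=\int_0^s\beta$, so that $\partial_s=\beta\partial_y$. With zero data at a time preceding the rectangle, solve
$$\beta\,\partial_tu_1-\partial_s^2u_1=f,\qquad W_t-\beta W_{yy}=F .$$
Then $u_2=W_y$ solves $\beta\,\partial_tu_2-\partial_s^2u_2=F_s$, and $\partial_su_2=\beta W_{yy}$. Uniqueness in the energy class gives $u=u_1+u_2$.

In one space dimension, a function in $W^{1,2}_2$ and its space derivative lie in $L^4$. A function in $W^{1,2}_4$ and its space derivative lie in $C^{1/8}$. These embeddings and the quoted theorem give (a)–(d). ∎

For admissible $N$, let $\mathcal D_N$ be the set of operators of the following two kinds, with $Z$ running through a fixed homogeneous basis of $\mathfrak n$:

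* $ZY_i$, where $Z$ has weight $1$ and $1\le i\le m$;
* $Z$, where $Z$ has weight $2$.

**Lemma 5.** *Let $\mathcal Pv=0$ in $\Omega$, and let $\Omega'\Subset\Omega$. Then $\|v\|_{C^{1/8}(\Omega')}\le C\|v\|_{L^2(\Omega)}$. If $\mathcal P=P$, the same bound holds for $\nabla v$ and for $Dv$ with $D\in\mathcal D_N$.*

*Proof.* Use the coordinates $g=n\exp(tY_0)\exp(sY_1)$ with $n\in N_0$. Then $Y_1=\partial_s$, while $Y_0-\partial_t$ and the fields of $\mathfrak n_0$ differentiate only in $n$. The equation becomes
$$\pm\beta v_t-\alpha v_{ss}=f+F_s,\qquad F=\sum_{j\ge2}c_{1j}Y_jv,$$
where $f$ is a linear combination of $\partial_nv$, $\partial_n^2v$ and $\partial_nv_s$. Each coefficient is a sum of products of a bounded function of $(t,s)$ with a fixed smooth function.

Differentiate in $n$ and multiply by a cutoff $\chi(t,s)$. For each fixed $n$, the function $\chi\,\partial_n^\gamma v$ then satisfies an equation as in Lemma 4. Its $F$ involves only $n$-derivatives of $v$, and its $f$ involves only $n$-derivatives of $v$ and $v_s$ (order zero included). All coefficients are uniformly bounded. If $\mathcal P=P$, we can take $F=0$.

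Say that $V$ is *controlled in* a space $\mathcal X$ of functions of $(t,s)$ if
$$\sup_n\|\partial_n^\gamma V(n,\cdot)\|_{\mathcal X}\le C\|v\|_{L^2(\Omega)}$$
for each $\gamma$ and on each coordinate box compactly contained in $\Omega$. Here $C$ may depend on $\gamma$ and the box.

The right-invariant fields from $\mathfrak n_0$ form a frame in the $n$-variables. So Lemma 3 and Sobolev embedding in $n$ show that $v$ and $v_s$ are controlled in $L^2$. We now apply Lemma 4 step by step:

* by (a), $v$ is controlled in $L^4$;
* by (b), $v_s$ is controlled in $L^4$;
* by (c), $v$ is controlled in $C^{1/8}$;
* by (d), $v_s$ is controlled in $C^{1/8}$ when $\mathcal P=P$.

This proves the claims for $v$ and $\nabla v$.

Since $\mathfrak n$ is an ideal, each $Z\in\mathfrak n$ can be written as $\sum p_k\tilde Z_k$, with polynomials $p_k$ and $Z_k\in\mathfrak n$. Thus $Zv=\sum p_k\tilde Z_kv$ and $ZY_iv=\sum p_kY_i\tilde Z_kv$. Apply the bounds just proved to the solutions $\tilde Z_kv$, and use Lemma 3. ∎

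Locally, Euclidean Hölder continuity implies Hölder continuity for $d$ with the same exponent. By translation and dilation, Lemma 5 therefore holds in scaled form on all balls of $G$. In particular,
$$\sup_{B_r}|v|\le C(r'-r)^{-Q/2}\|v\|_{L^2(B_{r'})}\le\tfrac12\sup_{B_{r'}}|v|+C(r'-r)^{-Q}\|v\|_{L^1(B_{r'})} .$$
The usual iteration in the radii shows that **the $L^2$ norm in Lemma 5 may be replaced by the $L^1$ norm.**

## 4. The $L^q$ estimate for laminates

**Lemma 6.** *There is a linear map $\mathcal G:C_c^\infty(G)\to C^\infty(G)$ with $P\mathcal Gf=\mathcal GPf=f$. It is given by $\mathcal Gf(x)=\int\Gamma(x,y)f(y)\,dy$, with $\Gamma$ smooth off the diagonal.*

*If $N$ is admissible, then $\Gamma(nx,ny)=\Gamma(x,y)$ for $n\in N$. Let $E$ be the identity, a field $Y_i$ with $i\ge1$, or an element of $\mathcal D_N$, and let $k\in\{0,1,2\}$ be its weight. Put $\rho=d(x,y)$. Then*
$$|E_x\Gamma(x,y)|\le C\rho^{2-k-Q},\tag{4.1}$$
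$$|E_x\Gamma(x,y)-E_x\Gamma(x',y')|\le C\rho^{2-k-Q}\Big(\frac{d(x,x')+d(y,y')}\rho\Big)^{1/8},\tag{4.2}$$
*the latter whenever $d(x,x'),d(y,y')<\rho/8$.*

*Proof. Construction.* We have $\int\phi\,(P+\beta)^*\phi\ge\nu\|\phi\|_2^2$ for $\phi\in C_c^\infty$, and $P(e^tU)=e^t(P+\beta)U$. By Hahn–Banach, for $f\in C_c^\infty$ there is $u$ with $Pu=f$ and $e^{-t}u\in L^2$. It is smooth by hypoellipticity.

Suppose $f$ is supported in the slab $\Sigma=\{|t-t_0|<r^2\}$. Let $\vartheta(t)$ be continuous, equal to $1$ before the slab, equal to $0$ after it, and linear inside it. Let $\zeta\in C_c^\infty$ equal $1$ near the identity. Use (3.2) with $\chi=\vartheta\,(\zeta\circ\delta_{1/j})^2$.

After Young's inequality, the terms containing derivatives of $\zeta$ are at most $Cj^{-2}\int\vartheta u^2$. They tend to zero as $j\to\infty$, because $\vartheta e^{2t}$ is bounded. Hence
$$\frac1{4r^2}\int_\Sigma\beta u^2\le\int_\Sigma|fu| .$$

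Taking $f=0$ shows that $u$ is unique, and we set $\mathcal Gf=u$. Uniqueness gives $\mathcal GPf=f$, and shows that $\mathcal G$ commutes with left translations by $N$. Since $|t(g)|\le|g|^2$, every ball $B$ of radius $r$ lies in such a slab. Therefore
$$\|\mathcal Gf\|_{L^2(B)}\le Cr^2\|f\|_2,\qquad f\in C_c^\infty(B).\tag{4.3}$$

*The kernel.* Let $d(x_0,y_0)=8r$, $B'=B(x_0,2r)$ and $B''=B(y_0,2r)$. For $f\in C_c^\infty(B'')$ we have $P\mathcal Gf=0$ in $B'$.

By hypoellipticity and the closed graph theorem, $L^2$ convergence of solutions of $\mathcal Pv=0$ implies local $C^\infty$ convergence. So (4.3) and the Riesz representation theorem give a smooth map $B'\ni x\mapsto\Gamma(x,\cdot)\in L^2(B'')$ representing $\mathcal Gf(x)$. Since $\mathcal GP\phi(x)=\phi(x)=0$ for $\phi\in C_c^\infty(B'')$, its values solve $P^*v=0$. Hence $\Gamma$ is jointly smooth.

For $x\in B(x_0,r)$, Lemma 5 for $P$ and (4.3) give
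$$\|E_x\Gamma(x,\cdot)\|_{L^2(B'')}\le Cr^{2-k-Q/2}.$$
The difference at two such points $x,x'$ obeys the same bound with the extra factor $(d(x,x')/r)^{1/8}$. Applying Lemma 5 for $P^*$ in the variable $y$ yields (4.1) and (4.2).

*The diagonal.* Let $\mathcal G'$ be the integral operator with the locally integrable kernel $\Gamma$. By (4.1) it also satisfies (4.3). The difference $\mathcal G-\mathcal G'$ does not increase supports. Decompose $f$ by a partition of unity at scale $r$ with bounded overlap. This gives $\|(\mathcal G-\mathcal G')f\|_2\le Cr^2\|f\|_2$. Letting $r\to0$ shows that $\mathcal G=\mathcal G'$. ∎

**Proposition 7.** *For $1<q<\infty$ and $u\in C_c^\infty(G)$, we have $\|\nabla^2u\|_q\le C\|Pu\|_q$.*

*Proof. Step 1: derivatives in $\mathcal D_N$.* Let $N$ be admissible and $D\in\mathcal D_N$. Choose $\psi\in C_c^\infty(\{\frac12<|g|<2\})$ with $\sum_{k\in\mathbb Z}\psi\circ\delta_{2^{-k}}=1$ off the identity. Put
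$$\Gamma_k(x,y)=\Gamma(x,y)\,\psi(\delta_{2^{-k}}(y^{-1}x)),\qquad K_k=D_x\Gamma_k .$$
By Lemma 6, the kernel $K_k$ is supported in $d(x,y)\le2^{k+1}$ and bounded by $C2^{-kQ}$. It is $\frac18$-Hölder in each variable, with constant $C2^{-k(Q+1/8)}$.

We claim that
$$\int K_k(x,y)\,dx=\int K_k(x,y)\,dy=0.\tag{4.4}$$
For fixed $y$ we have $K_k(\cdot,y)=ZF$ for some $Z\in\mathfrak n$ and $F\in C_c^\infty(G)$. Since $N$ is normal and unimodular, $\int_NF(nx\exp\tau Z)\,dn$ does not depend on $\tau$. Therefore $\int_NK_k(nx,y)\,dn=0$ for all $x,y$.

The invariance of $\Gamma$ gives $K_k(x,ny)=K_k(n^{-1}x,y)$. So $\int_NK_k(x,ny)\,dn=0$ as well. Integrating these two identities over $G/N$ proves (4.4).

Let $S_k$ be the operator with kernel $K_k$. Use (4.4) for the kernel at the smaller scale and the Hölder bound for the other kernel. Schur's test then gives
$$\|S_kS_l^*\|_{2\to2}+\|S_k^*S_l\|_{2\to2}\le C2^{-|k-l|/8}.$$
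By the Cotlar–Stein lemma, the sums $\sum_{|k|\le J}S_k$ are uniformly bounded on $L^2$. Their kernels satisfy the Calderón–Zygmund conditions uniformly in both variables, so the sums are uniformly bounded on $L^q$. Applied to $f\in C_c^\infty$, they converge to $D\mathcal Gf$ in distributions. Taking $f=Pu$ gives
$$\|Du\|_q\le C\|Pu\|_q,\qquad D\in\mathcal D_N.\tag{4.5}$$

*Step 2: the two remaining derivatives.* With $N=N_0$, estimate (4.5) bounds $Y_iY_ju$ for all $(i,j)\ne(1,1)$. Consequently the operator
$$P_0=\beta Y_0-\alpha Y_1^2-\beta\sum_{j\ge2}Y_j^2$$
satisfies $\|P_0u\|_q\le C\|Pu\|_q$. It comes from the laminate $\operatorname{diag}(\alpha/\beta,1,\dots,1)$, which has a larger admissible subgroup.

If $\beta\equiv1$, then $\{t=0\}$ is admissible for $P_0$, and (4.5) bounds $Y_1^2u$. If $\alpha\equiv1$, then $\{s=0\}$ is admissible for $P_0$, and (4.5) bounds $Y_0u$. In either case the equation bounds the last derivative. ∎

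We record two local consequences. Let $B$ have radius $r$, and let $1<q<\infty$.

First, if $f\in L^q$ vanishes outside $2B$, then $\mathcal Gf=\int\Gamma(\cdot,y)f(y)\,dy$ solves $P\mathcal Gf=f$, and
$$r^{-2}\|\mathcal Gf\|_{L^q(2B)}+\|\nabla^2\mathcal Gf\|_{L^q(2B)}\le C\|f\|_q.\tag{4.6}$$
For smooth $f$, this follows by bounding $\mathcal Gf$ and $\nabla\mathcal Gf$ on $4B$ with (4.1), and applying Proposition 7 to a cutoff of $\mathcal Gf$. The general case follows by density. The equation and the bound on the first term also hold for $q=1$.

Second, if $Pv=0$ in $2B$, then Lemma 5 and Proposition 7, applied to a cutoff of $v$, give
$$\langle|\nabla^2v|^q\rangle_B^{1/q}\le Cr^{-2}\langle|v|\rangle_{2B}.\tag{4.7}$$

## 5. Perturbation on the group

Let $\mathcal M$ be the uncentered maximal operator on $G$. For a ball $B$ of radius $r$, put
$$\mathcal E(U,B)=r^{-2}\inf\{\langle|U-\ell|\rangle_B:\ \ell\in L^1(B),\ \nabla^2\ell=0\text{ in }B\}.$$

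**Lemma 8.** *If $U,\nabla^2U\in L^1(G)$, then $\mathcal E(U,B)\le C\inf_B\mathcal M(\nabla^2U)$.*

*Proof.* Since $\mathcal E(U,2^kB)\to0$ as $k\to\infty$, it suffices to prove and iterate the inequality
$$\mathcal E(U,B)\le\tfrac12\mathcal E(U,2B)+C\langle|\nabla^2U|\rangle_{2B}.$$
By scaling we may take $B=B_1$. If the inequality fails for every $C$, there are $U_k$ with
$$\mathcal E(U_k,B_1)=1,\qquad \mathcal E(U_k,B_2)<2,\qquad \nabla^2U_k\to0\ \text{ in }L^1(B_2).$$
After subtracting functions annihilated by $\nabla^2$, we may assume that $U_k$ is bounded in $L^1(B_2)$.

Use $P$ and $\mathcal G$ for the identity matrix, and write $U_k=\mathcal G(1_{B_2}PU_k)+v_k$. The first term tends to $0$ in $L^1(B_2)$. The $v_k$ solve $Pv_k=0$ and are bounded in $L^1(B_2)$. By Lemma 5, a subsequence converges uniformly on $B_1$. Along it, $U_k\to\ell$ in $L^1(B_1)$ with $\nabla^2\ell=0$. This contradicts $\mathcal E(U_k,B_1)=1$. ∎

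The next proof is a good-$\lambda$ argument in the style of Caffarelli–Peral [CP] and Auscher–Martell [AM].

**Proposition 9.** *Let $M=G$ and $[w]_p\le\Lambda$. There are $\varepsilon_1,C>0$, depending only on $m,\kappa,\nu,p,\Lambda$, such that $\operatorname{osc}_RA\le\varepsilon_1$ implies*
$$\|\nabla^2U\|_{L^p_w}\le C\|LU\|_{L^p_w}$$
*for every $U\in W_w^{2,p}$ with compact support in $B_R$.*

*Proof.* By the standard properties of Muckenhoupt weights, there are $\theta\in(1,\sqrt p)$ and $\gamma>0$ such that $w\in A_{p/\theta^2}$ and
$$w(S)\le C(|S|/|B|)^\gamma w(B)\qquad\text{for }S\subset B.$$
All these constants depend only on $G,p,\Lambda$. In particular, $U$ and $\nabla^2U$ lie in $L^{\theta^2}(G)$. Put
$$F=|\nabla^2U|^\theta,\qquad \Phi=\mathcal M(|LU|^\theta)+\varepsilon_1^{1-1/\theta}\,\mathcal M(F^\theta)^{1/\theta}.$$

*Splitting on a ball.* For any ball $B$ there is a smooth laminate $\bar A$ with
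$$\langle1_{B_R}|A-\bar A|\rangle_{2B}\le2\varepsilon_1 .$$
To find it, use the hypothesis on $2B$ if the radius of $2B$ is at most $R$, and on $B_R$ otherwise. Then mollify $A^\circ$, which preserves the class of laminates. For the corresponding operator $P$, Hölder's inequality and the boundedness of $A-\bar A$ give
$$\langle|PU|^\theta\rangle_{2B}\le C\inf_B\Phi .$$

Write $U=U_1+U_2$ with $U_1=\mathcal G(1_{2B}PU)$. Whenever $\nabla^2\ell=0$ in $2B$, we have $P(U_2-\ell)=0$ there. Apply (4.6) to $U_1$, apply (4.7) to $U_2-\ell$, and use Lemma 8. With $F_i=2^\theta|\nabla^2U_i|^\theta$, we obtain $F\le F_1+F_2$ on $B$ and, for every $q\in(1,\infty)$,
$$\langle F_1\rangle_B\le C\inf_B\Phi,\qquad \langle F_2^q\rangle_B^{1/q}\le C_q\big(\inf_B\mathcal MF+\inf_B\Phi\big).\tag{5.1}$$

*Level sets.* Fix $\mu>0$ and $K>11^Q$. The set $O=\{\mathcal MF>\mu\}$ is open and has finite measure. Apply Vitali's lemma to the balls $B(x,\frac12d(x,O^c))$ with $x\in O$. It gives disjoint balls $B^i\subset O$ such that the balls $5B^i$ cover $O$ and each of them meets $O^c$. Let
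$$S^i=5B^i\cap\{\mathcal MF>K\mu,\ \Phi\le K^{-q}\mu\}.$$

If a ball meets $5B^i$ and has radius at least that of $B^i$, then its $11$-fold dilate meets $O^c$. The average of $F$ over such a ball is at most $11^Q\mu$. Hence $\mathcal M(1_{7B^i}F)>K\mu$ on $S^i$.

If $S^i\ne\emptyset$, apply (5.1) on $7B^i$. The weak $(1,1)$ and strong $(q,q)$ bounds for $\mathcal M$ give $|S^i|\le C_qK^{-q}|B^i|$. Since $w$ is doubling, summing over $i$ yields
$$w\{\mathcal MF>K\mu,\ \Phi\le K^{-q}\mu\}\le C_qK^{-q\gamma}\,w\{\mathcal MF>\mu\}.$$

*Conclusion.* Put $\bar p=p/\theta$. Choose $q$ with $q\gamma>\bar p$, and then choose $K$ with $C_qK^{\bar p-q\gamma}\le\frac12$. Since $\mathcal MF\in L^{\bar p}_w$, we may integrate against $\mu^{\bar p-1}d\mu$ and absorb. The weighted maximal theorem then gives
$$\|F\|_{L_w^{\bar p}}\le C\|\Phi\|_{L_w^{\bar p}}\le C\|LU\|_{L^p_w}^\theta+C\varepsilon_1^{1-1/\theta}\|F\|_{L_w^{\bar p}} .$$
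The constant $C$ does not depend on $\varepsilon_1$. Choose $\varepsilon_1$ small. ∎

## 6. Proof of Theorem B

In this section $\|\cdot\|$ is the norm of $L^p_w(M)$.

**Step 1: transference.** We use the averaging idea of Calderón and Coifman–Weiss [CW]. Let $u\in W^{2,p}_w(M)$. Take $\zeta\in C_c^\infty(B_R)$ equal to $1$ on $B_{R/2}$, obtained by dilating a fixed cutoff.

Pullback by the submersion $g\mapsto xg$ intertwines $X_j$ and $Y_j$ on distributions. By Lemma 1, the function $U_x(g)=\zeta(g)u(xg)$ lies in $W^{2,p}_{w_x}(G)$. By (2.1), Proposition 9 applies to $U_x$, $A_x$ and $w_x$ when $\varepsilon_0$ is small. It gives
$$\int_{B_{R/2}}\big(|\nabla^2u|^pw\big)(xg)\,dg\le C\int_{B_R}\Big(\big(|Lu|+R^{-1}|\nabla u|+R^{-2}|u|\big)^pw\Big)(xg)\,dg .$$
Integrate over $x\in M$. Since the action preserves $dx$,
$$\|\nabla^2u\|\le C\big(\|Lu\|+R^{-1}\|\nabla u\|+R^{-2}\|u\|\big).\tag{6.1}$$
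This argument used the weight only through $\sup_x[w_x]_p$.

**Step 2: the parameter $\lambda$.** We use Agmon's device of adding a variable. Let $M'=M\times(\mathbb R/2\pi\lambda^{-1/2}\mathbb Z)$, with the extra field $X_{m+1}=\partial_z$, the matrix $A\oplus1$ and the weight $w$. This system satisfies (N).

Let $G'$ be its group, of homogeneous dimension $Q'$. Let $\Pi:G'\to G$ be the homomorphism that kills $Y_{m+1}$. Lemma 1, applied to the fields $(Y_0,\dots,Y_m,0)$ on $G$, gives
$$\langle F\circ\Pi\rangle_{B_r'}\le2^{Q'}\langle F\rangle_{B_r}\qquad(F\ge0).$$
So the lifts of $w$ to $G'$ have $A_p$ constant at most $2^{(Q+Q')p}\Lambda$. If $\bar A$ is a laminate, so is $(\bar A\circ\Pi)\oplus1$. Hence $\operatorname{osc}_R(A\oplus1)\le2^{Q'}\varepsilon_0$.

After decreasing $\varepsilon_0$, estimate (6.1) therefore holds on $M'$, uniformly in $\lambda$. Apply it to $u(x)\cos(\sqrt\lambda z)$. Writing $\mathcal S$ for the left side of (1.2), we obtain
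$$\mathcal S\le C\|(\lambda-L)u\|+C\big((\lambda R^2)^{-1/2}+(\lambda R^2)^{-1}\big)\mathcal S .$$
This proves (1.2) when $\lambda R^2$ is large.

**Step 3: solvability.** The matrices $\sigma A+(1-\sigma)I$ with $0\le\sigma\le1$ satisfy the same hypotheses as $A$. By the method of continuity it suffices to treat $L_0=\sum X_j^2-X_0$. By (1.2) the range of $\lambda-L_0$ is closed, so it suffices to solve $(\lambda-L_0)u=f$ for $f\in C_c^\infty(M)$.

Fix $x_0\in M$. Lemma 1 with $F=1_{B(x_0,1)}$ gives $|B(x_0,r)|\le(2r)^Q|B(x_0,1)|$ for $r\ge1$. By the $A_p$ condition, $w(B(x_0,r))=O(r^{Qp})$.

The function $f^g(x)=f(xg)$ is supported in $B(x_0,r_0+|g|)$ for a fixed $r_0$. Each of its iterated $X$-derivatives is bounded by a polynomial in $|g|$, because $\operatorname{Ad}(g^{-1})$ is polynomial in $g$. Hence $\|f^g\|_{W^{2,p}_w}$ grows at most polynomially in $|g|$.

Let $g_\tau$ be the left-invariant diffusion on $G$ generated by $\sum Y_j^2-Y_0$, started at the identity. Its coordinates are finite sums of iterated stochastic integrals. By scaling, $\mathbb E|g_\tau|^k=c_k\tau^{k/2}<\infty$ for all $k\ge0$. Therefore
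$$u=\int_0^\infty e^{-\lambda\tau}\,\mathbb E f^{g_\tau}\,d\tau$$
belongs to $W^{2,p}_w$. It solves $(\lambda-L_0)u=f$ by the backward Kolmogorov equation. ∎

## 7. Proof of Proposition D

The construction is inspired by Jerison's examples at characteristic boundary points [J].

Put $\mu=1-\frac3{2p}\in(\frac14,1)$ and $F(\zeta)={}_2F_1(-\mu,\mu+\frac12;\frac34;\zeta)$. Then $F(0)=1$. Gauss's formula, with $\Gamma$ now denoting Euler's function, gives
$$F(1)=\frac{\Gamma(3/4)\,\Gamma(1/4)}{\Gamma(3/4+\mu)\,\Gamma(1/4-\mu)}<0 .$$
So $f(\theta)=F(\frac{1-\cos\theta}2)$ has a zero $\theta_0\in(0,\pi)$. The hypergeometric equation reads
$$f''+\tfrac12\cot\theta\,f'+\mu(\mu+\tfrac12)f=0.\tag{7.1}$$

Write $y=x^2/2=\rho\sin\theta$ and $z=\rho\cos\theta$, and define
$$h(x,z)=\rho^\mu f(\theta)=\rho^\mu F\Big(\frac{1-z/\rho}2\Big).$$
This function is smooth off $\{x=0,\ z\le0\}$. For $x\ne0$,
$$\partial_x^2+x^2\partial_z^2=x^2\Big(\partial_y^2+\frac1{2y}\partial_y+\partial_z^2\Big),$$
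so (7.1) gives $h_{xx}+x^2h_{zz}=0$. Also $h=0$ on the parabola $z=kx^2/2$, where $k=\cot\theta_0$.

Now set
$$u(x_1,x_2)=\operatorname{sgn}(x_2)\,h\big(x_1,|x_2|+\tfrac k2x_1^2\big),\qquad A=\begin{pmatrix}1&-k\operatorname{sgn}x_2\\-k\operatorname{sgn}x_2&1+k^2\end{pmatrix}.$$
The matrix $A$ is bounded and positive with determinant $1$, so it is uniformly positive. Away from the origin, $u$ is the odd reflection of a smooth function vanishing on $x_2=0$. Hence $u\in C^{1,1}_{\rm loc}(\mathbb R^2\setminus\{0\})$.

For $x_2>0$,
$$Lu=(X_1-kX_2)^2u+X_2^2u=h_{xx}+x_1^2h_{zz}=0,$$
and by reflection $Lu=0$ almost everywhere.

The function $u$ is homogeneous of degree $2\mu=2-3/p$ for $\delta_r(x)=(rx_1,r^2x_2)$, and the homogeneous dimension is $3$. Moreover $\nabla^2u\not\equiv0$, because $[X_1,X_2]=\partial_2$ and $u(0,x_2)=x_2^\mu$ for $x_2>0$.

Take $\chi\in C_c^\infty(\mathbb R^2)$ equal to $1$ near $0$, and put $u_\epsilon=(\chi-\chi\circ\delta_{1/\epsilon})u\in W_X^{2,p}$. By homogeneity,
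$$\|Lu_\epsilon\|_p+\|u_\epsilon\|_p\le C,\qquad \|\nabla^2u_\epsilon\|_p^p\ge c\log(1/\epsilon)-C .$$
Letting $\epsilon\to0$ contradicts (1.1). ∎
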